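\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem*{tuc}{Topological uniformness condition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\ud}{\mathbb{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\area}{\operatorname{area}}

\begin{document}
\title{Entire functions from trees by length and area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cui proved that every infinite plane tree satisfying a topological uniformness condition is ambiently homeomorphic to $f^{-1}([-1,1])$, where $f$ is entire with critical values $\pm1$ and no finite asymptotic values. We give a short proof, in which the conformal type is decided by one application of the Cauchy--Schwarz inequality. The only property of the tree that is used is a bound for the growth of its balls.
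\end{abstract}

\maketitle

\section{Introduction}

By a \emph{Shabat} entire function we mean an entire function $f$ whose critical values are $\pm1$ and which has no finite asymptotic value. It determines a tree $T_f:=f^{-1}([-1,1])$ with vertex set $f^{-1}(\{\pm1\})$. A tree $T$ in the plane \emph{has a true form} if, for some such $f$, a homeomorphism of $\C$ takes $T_f$ onto $T$, vertices to vertices and edges to edges. As usual, it is part of the meaning of ``tree in the plane'' that the edges are Jordan arcs and that each compact set meets only finitely many of them. Every $T_f$ has this property.

Finite trees are realized by polynomials, by Grothendieck's theory of dessins d'enfants; see \cite{SZ}. For infinite trees there is an obstruction: for example, the homogeneous tree of valence three has no true form \cite[Corollary 2.1]{Cui}. Merenkov \cite{Mer} used suitably chosen subtrees of it to obtain entire functions of arbitrarily fast growth. Bishop's quasiconformal folding \cite{Bis} applies to a large class of trees, but it adds branches to them. Cui \cite{Cui} gave conditions under which the given tree itself is realized, and we now recall them.

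We identify each edge of $T$ with an interval of length one and write $d$ for the resulting path metric on $T$. On vertices this is the word metric. A \emph{ray} is a semi-infinite simple path in $T$.

\begin{definition}[Kernel]
If $\C\setminus T$ is connected, the \emph{kernel} $\K(T)$ of the infinite tree $T$ is a chosen ray. Otherwise it is the union of the bi-infinite simple paths in $T$.
\end{definition}

\begin{tuc}[TUC]
There are positive integers $D$, $N$, $M$ such that
\begin{itemize}
\item[$(T1)$] each vertex of $T$ has valence at most $D$;
\item[$(T2)$] $\C\setminus T$ has exactly $N$ components;
\item[$(T3)$] each vertex of $T$ is within distance $M$ of $\K(T)$.
\end{itemize}
\end{tuc}

Our aim is a simple proof of the main result of \cite{Cui}.

\begin{theorem}[Cui]\label{main}
An infinite tree in the plane which satisfies the TUC has a true form.
\end{theorem}

Fix a vertex $o$ of $T$, the \emph{root}, and let $V(n)$ be the number of edges contained in the ball $\{d(o,\cdot)\le n\}$. The TUC will be used only to see that $V(n)=\mathcal{O}(n)$. What we actually prove is the following more general statement.

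\begin{theorem}[True forms from slow growth]\label{growth}
An infinite tree in the plane has a true form if
\begin{equation}\label{div}
\sum_{n=1}^{\infty}\frac1{V(n)}=\infty .
\end{equation}
\end{theorem}

The proof in \cite{Cui} passes to an extended Speiser graph by the criterion of Doyle and Merenkov \cite{Doy,Mer}. It then replaces this graph by a model through three quasi-isometries, appeals to Kanai's theorem on the stability of type \cite{Kan}, and estimates combinatorial moduli in the model. None of these steps is needed here. Apart from plane topology, the only substantial theorem we use is the uniformization theorem.

The ingredients of our proof are known. The surface in Section \ref{surface} is the one Merenkov builds from half-strips in \cite[Section 7]{Mer}; compare the representation $f=\cosh\circ\,\tau$ in \cite{Bis}. The length--area method for the type problem goes back to Ahlfors \cite{Ahl}. Theorem \ref{growth} can also be deduced from the classical Nevanlinna--Wittich criterion (Remark \ref{nw}), so we do not claim it as a new type criterion. What we add is a choice of exhaustion function which makes the whole argument direct and short.

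\medskip
\noindent\emph{Idea of proof.} The components of $\C\setminus T$ are half-planes, glued to one another along unit intervals. The functions $\cos\pi z$ on them fit together, and the problem is to show that the glued surface is not conformally a disk. Go from a point vertically down to the tree and then along the tree to the root, and let $u$ be the length of this route. Then $u$ is continuous, its gradient has constant length, and the layer $\{n-1<u<n\}$ has area at most $2V(n)$. In the unit disk these layers would have areas at least a constant times $1/V(n)$, and there is no room for them.

\medskip
\noindent\emph{Structure of the article.} Section 2 contains the background from function theory and topology. Both theorems are proved in Section 3. Section 4 compares \eqref{div} with the TUC by two examples.

\section{Preliminaries}

\subsection{The type problem}

The uniformization theorem states that a Riemann surface homeomorphic to the plane is conformally equivalent either to $\C$ or to the unit disk $\ud$. In the first case it is called \emph{parabolic}. A number $a\in\C$ is an \emph{asymptotic value} of a function $p$ on such a surface if $p\to a$ along a curve $\gamma$, defined on $[0,\infty)$, which eventually leaves each compact set. We shall also use that the Dirichlet integral $\iint|\nabla u|^2$ is the same in all conformal coordinates.

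\subsection{Cutting the plane along a tree}

Let $T$ be an infinite tree in the plane. A point of $T$ has a disk neighborhood which $T$ divides into $k$ sectors, where $k$ is the valence for a vertex and $k=2$ otherwise. Cutting the plane along $T$ replaces the point by $k$ points, one for each sector. The result is a bordered surface $Y$ with a proper continuous surjection $\psi\colon Y\to\C$. The interior of $Y$ is identified with $\C\setminus T$, and $\partial Y$ consists of the \emph{sides} of the edges, two for each edge.

The following fact is standard. It underlies the triangulations used in \cite{Mer} and \cite{Cui}, and we include a proof for completeness.

\begin{prop}\label{cut}
Each component $H$ of $Y$ can be identified, preserving orientation, with the half-plane $\{z=s+it: t\ge0\}$ so that the sides in $\partial H$ are the intervals $[j,j+1]$, $j\in\mathbb{Z}$, and $\psi$ is an isometry on each of them.
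\end{prop}

\begin{proof}
Since $T\cup\{\infty\}$ is connected, $H$ is simply connected. Each component of $\partial H$ projects to a walk in $T$ which turns at every vertex to the next edge in the cyclic order. A closed walk in a tree traverses each of its edges in both directions, so a closed walk with this turning rule would pass through all the edges of $T$. As $T$ is infinite, the components of $\partial H$ are therefore lines, each a bi-infinite chain of sides.

Suppose that there are two such lines, and join them by a cross-cut $\alpha$ of $H$. The path in $T$ between the ends of $\psi(\alpha)$ completes $\psi(\alpha)$ to a Jordan curve. The part of $H\setminus\alpha$ on one side of $\alpha$ is mapped into the closed interior of this curve. But this part contains half of a boundary line, so a compact set contains infinitely many edges, which is impossible.

Thus $\partial H$ is a single line. The double of $H$ is then open and simply connected, hence a plane, and $H$ is a closed half-plane by the Schoenflies theorem. A change of coordinates $(s,t)\mapsto(h(s),t)$ gives the required parametrization of $\partial H$.
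\end{proof}

\section{Slow growth implies parabolicity}

In the first two subsections $T$ is any infinite tree in the plane, with root $o$.

\subsection{Construction of a surface from the tree}\label{surface}

Use the coordinates $z=s+it$ of Proposition \ref{cut}. After translating some of them by $1$, we may assume that the even integers correspond to the vertices at even distance from $o$. Then $\cos\pi s=\cos\big(\pi\, d(o,\psi(s))\big)$ for real $s$. Define functions $x,y,u,p$ on the plane by giving their values at the point $\psi(s+it)$:
\begin{equation}\label{def}
x=d(o,\psi(s)),\qquad y=t,\qquad u=x+y,\qquad p=\cos\pi(s+it).
\end{equation}
On $T$ these formulas give $x=u=d(o,\cdot)$, $y=0$ and $p=\cos\pi x$, whichever preimage under $\psi$ is used. So all four functions are well defined and continuous.

If $u<n$, then $\psi(s)$ lies on one of the $V(n)$ edges in the ball of radius $n$, and $t<n$. Hence $\{u<n\}$ is covered by the images of $2V(n)$ compact rectangles, and
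\begin{equation}\label{proper}
\{u<n\}\ \text{is relatively compact for each } n\in\mathbb{N}.
\end{equation}

We now give the plane a new complex structure and call the resulting Riemann surface $X$. Off $T$ the chart is $z$. The two sides of an edge are glued by a map $z\mapsto c-z$, where $c$ is an even integer. Using $z$ on one side and $c-z$ on the other, we get a chart across the open edge, and in this chart $p$ is still $\cos\pi z$. At a vertex of valence $k$ there meet $k$ half-disks of radius $1/2$, centered at integers $s_1,\dots,s_k$ and numbered counterclockwise. The maps $\zeta=e^{2\pi ij/k}(z-s_j)^{2/k}$, $1\le j\le k$, combine to a chart at the vertex, in which
\[
p=\pm\cos(\pi\zeta^{k/2})=\pm\Big(1-\frac{\pi^2}{2}\zeta^k+\cdots\Big).
\]
The transition maps are holomorphic, and so is $p\colon X\to\C$.

\begin{prop}\label{shabat}
We have $p^{-1}([-1,1])=T$, and $p^{-1}(\{\pm1\})$ is the vertex set of $T$. The critical values of $p$ are $\pm1$, and $p$ has no finite asymptotic value.
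\end{prop}

\begin{proof}
The first sentence is immediate from \eqref{def}. The charts show that the critical points are the vertices of valence at least two. Since $T$ is infinite, two such vertices are adjacent, so both $1$ and $-1$ are critical values.

The identity $|\cos\pi z\pm1|=\cosh\pi t\pm\cos\pi s$ gives
\[
|p\pm1|=\cosh\pi y\pm\cos\pi x .
\]
If $p$ has a finite limit along a curve $\gamma$, then so do $\cosh\pi y$ and $\cos\pi x$. Thus $y$ is bounded on $\gamma$. So is $x$, for otherwise it would take both even and odd integer values at arbitrarily late times. By \eqref{proper}, $\gamma$ stays in a compact set.
\end{proof}

\subsection{Determination of the type}

\begin{prop}\label{type}
If \eqref{div} holds, then $X$ is parabolic.
\end{prop}

\begin{proof}
Put $A_n=\{n-1<u<n\}$. Above each side we have $u=\mathrm{const}\pm s+t$. So $u$ is locally Lipschitz away from the vertices, and $|\nabla u|^2=2$ almost everywhere in the coordinates $z$. The set $A_n$ lies above $2V(n)$ sides and meets each vertical line in length at most one. Therefore
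\begin{equation}\label{energy}
\iint_{A_n}|\nabla u|^2\le4V(n).
\end{equation}

Suppose that $X$ is not parabolic, and identify it conformally with $\ud$. From now on gradients and areas refer to the coordinate $w=re^{i\theta}$ of $\ud$; this does not affect \eqref{energy}. Choose an integer $m$ such that $u\le m$ for $|w|\le1/2$, and let $n>m$. By \eqref{proper}, $u\to\infty$ as $|w|\to1$. So each radius contains a segment in $A_n$ along which $u$ goes from $n-1$ to $n$, and $r\geq1/2$ on this segment. All but countably many of the radial segments $1/2\le r<1$ avoid the vertices. Integrating over $\theta$, we get
\[
\iint_{A_n}|\nabla u|\,r\,dr\,d\theta\ge 2\pi\cdot\frac12=\pi .
\]
By the Cauchy--Schwarz inequality and \eqref{energy},
\[
\pi^2\le4V(n)\area(A_n).
\]
The sets $A_n$ are disjoint subsets of $\ud$, so $\sum_{n>m}1/V(n)\le4/\pi$. This contradicts \eqref{div}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
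By Proposition \ref{type} there is a conformal homeomorphism $\phi\colon\C\to X$. By Proposition \ref{shabat}, $f=p\circ\phi$ is a Shabat entire function. As a topological space $X$ is the original plane, so $\phi$ is a homeomorphism of the plane. It takes $T_f$ onto $T$, vertices to vertices and edges to edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take as root $o$ the initial vertex of $\K(T)$ if $N=1$, and any vertex otherwise. Then every vertex of $\K(T)$ lies on a ray starting at $o$, because from a vertex of a bi-infinite path at least one of the two directions leads away from $o$.

There are at most $N$ rays starting at $o$. Indeed, any $q$ of them, together with $\infty$, form a connected graph in the sphere with $q-1$ independent cycles. By Euler's formula this graph has $q$ faces, and each face contains a component of $\C\setminus T$.

A vertex within distance $n$ of $o$ is within distance $M$ of a vertex of $\K(T)$ whose distance from $o$ is at most $n+M$. There are at most $N(n+M+1)$ such kernel vertices, and a ball of radius $M$ has at most $(D+1)^M$ vertices. A finite tree has fewer edges than vertices, so
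\[
V(n)\le N(D+1)^M(n+M+1).
\]
Hence \eqref{div} holds, and Theorem \ref{growth} applies.
\end{proof}

\begin{remark}\label{nw}
The Nevanlinna--Wittich criterion \cite[Chapter VII]{Wit} gives parabolicity when $\sum1/\sigma(n)=\infty$, where $\sigma(n)$ counts the boundary vertices in the first $n$ generations of the Speiser graph. It is applied to particular trees in \cite[Section 5]{Cui}. The vertices of the Speiser graph of $(X,p)$ correspond to the sides of the edges of $T$, and starting from a side at $o$ one has $\sigma(n)\le2V(n+1)$. So Proposition \ref{type} is also a consequence of that criterion. The proof above does not depend on it.
\end{remark}

\section{Examples}

\subsection{A tree violating every part of the TUC}

Start with a ray $v_0,v_1,v_2,\dots$ and put $o=v_0$. For each $k\ge1$ attach at $v_{2^k}$ one new ray and $k$ paths of length $k$, and embed the resulting tree in the plane in any way. Each of $(T1)$, $(T2)$ and $(T3)$ fails. However,
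\[
V(n)\le n+n\log_2n+(\log_2n)^3,
\]
so \eqref{div} holds and the tree has a true form.

\subsection{A true tree of quadratic growth}

Condition \eqref{div} is not necessary. For the Shabat entire function $f(z)=\cos(\pi\cos z)$, considered in \cite[Section 5.3]{Cui}, the tree $T_f$ consists of the real axis and the lines $\operatorname{Re}z\in\pi\mathbb{Z}$. Its vertices are the points where $\cos z$ is an integer, and $V(n)$ is comparable to $n^2$.

\begin{thebibliography}{Wit55}

\bibitem[Ahl35]{Ahl}
L.~V. Ahlfors, \emph{Sur le type d'une surface de Riemann}, C. R. Acad. Sci. Paris \textbf{201} (1935), 30--32.

\bibitem[Bis15]{Bis}
C.~J. Bishop, \emph{Constructing entire functions by quasiconformal folding}, Acta Math. \textbf{214} (2015), no.~1, 1--60.

\bibitem[Cui21]{Cui}
W.~Cui, \emph{Entire functions arising from trees}, Sci. China Math. \textbf{64} (2021), 2231--2248. References are to the preprint version, arXiv:1803.00963.

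\bibitem[Doy84]{Doy}
P.~G. Doyle, \emph{Random walk on the Speiser graph of a Riemann surface}, Bull. Amer. Math. Soc. (N.S.) \textbf{11} (1984), no.~2, 371--377.

\bibitem[Kan86]{Kan}
M.~Kanai, \emph{Rough isometries and the parabolicity of Riemannian manifolds}, J. Math. Soc. Japan \textbf{38} (1986), no.~2, 227--238.

\bibitem[Mer08]{Mer}
S.~Merenkov, \emph{Rapidly growing entire functions with three singular values}, Illinois J. Math. \textbf{52} (2008), no.~2, 473--491; arXiv:1305.4214.

\bibitem[SZ94]{SZ}
G.~Shabat and A.~Zvonkin, \emph{Plane trees and algebraic numbers}, Jerusalem combinatorics '93, Contemp. Math., vol.~178, Amer. Math. Soc., Providence, RI, 1994, pp.~233--275.

\bibitem[Wit55]{Wit}
H.~Wittich, \emph{Neuere Untersuchungen \"uber eindeutige analytische Funktionen}, Springer-Verlag, Berlin, 1955.

\end{thebibliography}
\end{document}
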